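\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{Generalized $T$-partitions and the threshold of the Kahn--Saks inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\run}{\operatorname{run}}

\begin{document}

\maketitle

ABSTRACT. Counting the generalized $T$-partitions of a topology on $n$ points gives its order polynomial $\Omega(t)$. Kahn and Saks conjectured that $\Omega(t)/t^n$ decreases with $t$. We determine, up to a constant factor, the value of $t$ from which this is true. On the one hand, $\Omega(t)/t^n$ is always weakly decreasing on the real half-line $t\geq 4n$. On the other hand, for every large $n$ there is a topology on $n$ points for which it increases along all the integers of an interval $[an,bn]$, where $0<a<b$ are constants. Such examples exist with bounded height, and also with bounded width.\\

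AMS CLASSIFICATION. 06A07, 05A20, 16T30.

\tableofcontents

\section*{Introduction}

Foissy and Malvenuto \cite{FM} attach to a topology $\T$ on $n$ points its generalized $T$-partitions, which are the surjective maps $f:\T\longrightarrow[p]$ preserving the preorder of $\T$. They prove that the sum of these maps defines a Hopf algebra morphism to the algebra of packed words. Sending each $f$ to $\binom{t}{\max(f)}$, one obtains the order polynomial $\Omega_\T(t)$, which counts the continuous maps from $\T$ to a chain of $t$ points; see \cite{Foissy} for its Hopf-algebraic study. Thus
$$\omega_\T(t)=\frac{\Omega_\T(t)}{t^n}$$
is the probability that a random map from $\T$ to $[t]$ is continuous.

The monotonicity conjecture of Kahn and Saks asserts that
\begin{equation}\label{KS}
\omega_\T(t+1)\leq \omega_\T(t)
\end{equation}
for all integers $t\geq1$. It is recorded, for posets, in \cite[Exercise 3.163]{Stanley}, \cite[Conjecture 4.12]{CPP} and \cite[Conjecture 4.7]{CP}. (It is unrelated to the conjecture of the same authors on balanced pairs, proved in \cite{Aires}.) Stanley observed that (\ref{KS}) holds when $t$ is large enough in terms of the poset, by looking at the coefficient of $t^{n-1}$. Chan, Pak and Panova \cite{CPP} gave further evidence, including the inequality $\omega_\T(t)\geq\lim_{u\to\infty}\omega_\T(u)$.

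The corresponding question for graphs is better understood. The probability that a random $t$-colouring of a graph on $n$ vertices is proper need not be monotone in $t$, by an example of McDiarmid (see \cite{Fadnavis}). Dong \cite{Dong} proved that it is monotone from $t=n-1$ on, which settled the ``shameful conjecture'' of Bartels and Welsh \cite{BW}.

Our purpose is to locate the point from which (\ref{KS}) is true. Let $\tau(n)$ be the least integer $t_0\geq1$ such that (\ref{KS}) holds for all topologies on $n$ points and all integers $t\geq t_0$. The conjecture says that $\tau(n)=1$. We prove that the order of growth of $\tau$ is exactly linear: there is a constant $c>0$ such that, for all large $n$,
$$cn\leq\tau(n)\leq 4n$$
(corollary \ref{main}). More precisely:
\begin{itemize}
\item For any poset on $n$ points which is not an antichain, $\omega$ is strictly decreasing on the real half-line $t\geq4n$ (theorem \ref{upper}). The same holds for $t\leq-9n$, which gives a monotonicity result for strict $P$-partitions.
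\item There is a fixed poset such that, after placing a large antichain below it, (\ref{KS}) fails for all the integers $t$ of an interval $[an,bn]$. Its ordinal powers, which have bounded width, also violate (\ref{KS}) on such an interval, and there $\omega$ grows by a factor exponential in $n$ (theorem \ref{lower}).
\end{itemize}
We do not determine the best constant. Our $c$ is very small, and the fixed poset is given by a construction whose large parameters we do not compute.\\

For the upper bound, we use the coproduct of \cite{FM} to write $n\Omega-t\Omega'$ as a sum over convex subsets, weighted by the difference of two linear forms. These forms correspond to the two kinds of noncommutative power sums of \cite{GKLLRT}; on posets, they appear in \cite{AS,LW} and in \cite{SWZ} respectively. We then show that the subsets with two elements dominate the sum.

For the lower bound, we use marked posets \cite{ABS}. Their counting functions are log-supermodular by the inequality of Ahlswede and Daykin \cite{AD}, and lemma \ref{local} is a form of the local optimality principle for L-convex functions \cite{Murota}. Taking many copies of a piece, so that one term dominates a sum, is a familiar device; Seymour uses it for chromatic polynomials in \cite{Seymour}. The main step is proposition \ref{asymptotic}, in which the marks are replaced by junctions that are only weakly tied to them.\\

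Section \ref{s1} collects the facts we need on order polynomials, and section \ref{s2} contains the upper bound. Section \ref{s3} gives a criterion on marked posets, which is shown to be satisfiable in section \ref{s4}. The lower bound is deduced in section \ref{s5}.\\

{\bf Notations.} \begin{itemize}
\item We put $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$. Logarithms are natural.
\item For vectors, $\wedge$ and $\vee$ are the coordinatewise minimum and maximum, $x^+=x\vee0$, $\|x\|=\max|x_i|$, and $|x|$ is the sum of the coordinates. The standard basis is $(e_k)$. The indicator vector of a set $S$ is $\one_S$, and $\one=(1,\ldots,1)$.
\end{itemize}

\section{Reminders}\label{s1}

\subsection{Order polynomials}

Topologies on a finite set are identified with preorders, the open sets being the upper sets. If $\T$ has $n$ points and its quotient poset $\overline\T$ has $\overline n$ points, then $\Omega_\T=\Omega_{\overline\T}$, so
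\begin{equation}\label{quotient}
\omega_\T(t)=t^{\overline n-n}\,\omega_{\overline\T}(t).
\end{equation}
We may therefore work with posets.

As in \cite{FM}, $P.Q$ is the disjoint union of $P$ and $Q$, and $P\downarrow Q$ is their ordinal sum, with $P$ below $Q$. We write $\bullet$ for the poset with one point and $A_m$ for the antichain with $m$ points. We have $\Omega_{P.Q}=\Omega_P\Omega_Q$, $\Omega_\emptyset=1$, and $\Omega_P(0)=0$ if $P\neq\emptyset$. Compatibility with the coproduct reads
\begin{equation}\label{coproduct}
\Omega_P(X+Y)=\sum_{O\text{ open}}\Omega_{P\setminus O}(X)\,\Omega_O(Y).
\end{equation}

\subsection{Linear extensions}

We label the points of $P$ by distinct integers, increasingly along the order, and subsets of $P$ keep these labels. A linear extension is written as the word listing the points from bottom to top. Let $\LE(P)$ be the set of these words and $e(P)$ their number. Let $d(u)$ be the number of descents of a word $u$. We put $\run(u)=d(u)+1$ if $u$ is nonempty, and $\run(\emptyset)=0$. If $P$ has $n$ points, Stanley's decomposition \cite[Section 3.15]{Stanley} gives
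\begin{equation}\label{stanley}
\sum_{t\geq1}\Omega_P(t)z^t=\sum_{u\in\LE(P)}\frac{z^{d(u)+1}}{(1-z)^{n+1}},\qquad
\sum_{t\geq0}\Omega_P(t)z^t=\sum_{u\in\LE(P)}\frac{z^{\run(u)}}{(1-z)^{n+1}}.
\end{equation}
Both formulas also hold for $P=\emptyset$. For $n\geq1$, they say that $\Omega_P(t)$ is the sum of the polynomials $\binom{t+n-1-d(u)}{n}$.

\subsection{The four functions theorem}

We use the following case of the theorem of Ahlswede and Daykin \cite{AD}.

\begin{theo}\label{AD}
Let $\mathcal A$ and $\mathcal B$ be finite subsets of a distributive lattice. Let $\mathcal A\wedge\mathcal B$ and $\mathcal A\vee\mathcal B$ be the sets of all meets and of all joins of an element of $\mathcal A$ with an element of $\mathcal B$. Then $|\mathcal A|\,|\mathcal B|\leq|\mathcal A\wedge\mathcal B|\,|\mathcal A\vee\mathcal B|$.
\end{theo}

\section{Monotonicity beyond $4n$}\label{s2}

In this section, $P$ is a poset with $n\geq1$ points.

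\subsection{Two linear forms}

\begin{defi}\begin{enumerate}
\item Let $C$ be a nonempty poset. We put $\phi(C)=\Omega_C'(0)$. We put $\psi(C)=1$ if $C$ has a least element, and $\psi(C)=0$ otherwise.
\item A cut of $P$ is a partition $P=I\sqcup C\sqcup J$ such that $I$ is a lower set, $J$ is an upper set, and $C\neq\emptyset$.
\item Let $u,w$ be words of total length $m$, and let $D=d(u)+\run(w)$, so that $0\leq D\leq m$. We put
$$b(u,w)=\frac{1}{(m+1)!}\prod_{l=-D}^{m-D}(t+l).$$
\end{enumerate}\end{defi}

\begin{prop}\label{identity}
The following identity of polynomials in $t$ holds, the first sum being over the cuts of $P$:
$$n\Omega_P(t)-t\Omega_P'(t)=\sum_{(I,C,J)}\bigl(\psi(C)-\phi(C)\bigr)\sum_{u\in\LE(I),\ w\in\LE(J)}b(u,w).$$
\end{prop}

\begin{proof}
We may assume that $t$ is a positive integer. Multiplying the first series of (\ref{stanley}) for $I$ by the second one for $J$, we find that the inner sum is
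$$B_{I,J}=\sum_{j=1}^t\Omega_I(j)\,\Omega_J(t-j).$$

The number $n\Omega_P(t)$ counts the pairs $(f,v)$, where $f:P\longrightarrow[t]$ is order-preserving and $v\in P$. Given such a pair, we put
$$j=f(v),\qquad C=\{v'\geq v\mid f(v')=j\},\qquad J=\{v'\mid f(v')>j\},$$
and we let $I$ be the rest of $P$. Then $(I,C,J)$ is a cut and $v$ is the least element of $C$. Conversely, take a cut with $\psi(C)=1$, an integer $j\in[t]$, and order-preserving maps $I\longrightarrow[j]$ and $J\longrightarrow[t]\setminus[j]$. These data come from a unique pair $(f,v)$. So $n\Omega_P(t)=\sum\psi(C)B_{I,J}$.

We now apply (\ref{coproduct}) twice to $\Omega_P(X+Y+Z)$ and differentiate at $Y=0$:
$$\Omega_P'(X+Z)=\sum_{(I,C,J)}\Omega_I(X)\,\phi(C)\,\Omega_J(Z).$$
Taking $(X,Z)=(j,t-j)$ and summing over $j\in[t]$ gives $t\Omega_P'(t)=\sum\phi(C)B_{I,J}$.
\end{proof}

{\bf Example.} Let $P=\bullet\downarrow A_2$, so that $\Omega_P(t)=t(t+1)(2t+1)/6$. The left side is $t^2/2+t/3$. On the right side, each of the two cuts in which $C$ is a chain with two points gives $t(t-1)/4$, the cut with $C=P$ gives $5t/6$, and the other cuts give $0$.

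\begin{lemma}\label{forms}
Let $C$ be a poset with $k\geq1$ points.
\begin{enumerate}
\item If $C$ is an antichain, then $\psi(C)-\phi(C)=0$.
\item If $C$ is a chain with two points, then $\psi(C)-\phi(C)=1/2$.
\item If $k\geq3$, then $\displaystyle-\frac{e(C)}{2(k-1)}\leq\psi(C)-\phi(C)\leq e(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an antichain, $\Omega_C(t)=t^k$, which gives the first point. In general, by (\ref{stanley}),
$$\phi(C)=\sum_{v\in\LE(C)}\frac{(-1)^{d(v)}}{k}\binom{k-1}{d(v)}^{-1}.$$
For a chain, $\psi(C)-\phi(C)=1-1/k$. This gives the second point, and the third one for chains.

It remains to consider the case where $k\geq3$ and $C$ is neither a chain nor an antichain. Then $e(C)\geq2$, exactly one linear extension has no descent, and none has $k-1$ descents. Hence
$$\phi(C)\leq\frac1k+\frac{e(C)-1}{k(k-1)}\leq\frac{e(C)}{2(k-1)},$$
the last inequality being equivalent to $(k-2)(e(C)-2)\geq0$. For the other bound, $\psi(C)\leq e(C)/2$ and $|\phi(C)|\leq e(C)/3$.
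\end{proof}

\subsection{Windows in linear extensions}

For $2\leq k\leq n$, a \emph{$k$-window} is a triple of words $(u,v,w)$ such that $uvw\in\LE(P)$, $v$ has length $k$, and the letters of $v$ do not form an antichain. For a real number $t$, we put
$$S_k=\sum_{(u,v,w)\text{ $k$-window}}|b(u,w)|.$$

\begin{lemma}\label{windows}
Let $|t|>n$ and $q=n/(|t|-n)$. Then $\displaystyle S_k\leq\binom k2q^{k-2}S_2$.
\end{lemma}

\begin{proof}
Let $(u,v,w)$ be a $k$-window, with $v=v_1\ldots v_k$. Among the pairs $i<j$ such that $v_i<v_j$ in $P$, we choose one with $j-i$ minimal. Then $v_i$ is incomparable to $v_{i+1},\ldots,v_{j-1}$, so we can move it just before $v_j$. This gives the $2$-window
$$(u',v',w')=\bigl(u\,v_1\ldots v_{i-1}v_{i+1}\ldots v_{j-1},\ v_iv_j,\ v_{j+1}\ldots v_k\,w\bigr).$$
The integers $k,i,j$ and this $2$-window determine $(u,v,w)$. So each $2$-window is obtained at most $\binom k2$ times.

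We pass from $(u,w)$ to $(u',w')$ by $k-2$ steps, each of which adds a letter at the end of $u$ or at the beginning of $w$. Each step increases $m$ by $1$, and increases $D$ by $0$ or $1$. So the product defining $b(u',w')$ contains all the factors $t+l$ of $b(u,w)$, and $k-2$ further factors, each of absolute value at least $|t|-n$. The quotient of the two factorials is $(n-1)!/(n-k+1)!\leq n^{k-2}$. Hence $|b(u,w)|\leq q^{k-2}|b(u',w')|$.
\end{proof}

\begin{theo}\label{upper}
Let $P$ be a poset with $n$ points which is not an antichain. Then $\omega_P'(t)<0$ for all real $t\geq4n$, and for all real $t\leq-9n$.
\end{theo}

\begin{proof}
We have $\omega_P'(t)=-(n\Omega_P(t)-t\Omega_P'(t))/t^{n+1}$. The $k$-windows correspond to the cuts $(I,C,J)$ in which $C$ has $k$ points and is not an antichain, together with linear extensions of $I$, $C$ and $J$. There is an $n$-window, so $S_n>0$, and $S_2>0$ by lemma \ref{windows}.

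Let $t\geq4n$. All the numbers $b(u,w)$ are positive, and $q\leq1/3$. By proposition \ref{identity} and lemmas \ref{forms} and \ref{windows},
$$n\Omega_P(t)-t\Omega_P'(t)\geq\frac{S_2}2-\sum_{k\geq3}\frac{S_k}{2(k-1)}
\geq S_2\left(\frac12-\sum_{k\geq3}\frac{k}{4\cdot3^{k-2}}\right)=\frac{S_2}{16}>0.$$

Let $t\leq-9n$. For a $2$-window, $b(u,w)$ has the sign $(-1)^{n-1}$, and $q\leq1/8$. In the same way,
$$(-1)^{n-1}\bigl(n\Omega_P(t)-t\Omega_P'(t)\bigr)\geq\frac{S_2}2-\sum_{k\geq3}S_k\geq S_2\left(\frac32-\frac{8^3}{7^3}\right)>0.\qedhere$$
\end{proof}

{\bf Remark.} By reciprocity \cite[Section 3.15]{Stanley}, $\omega_P(-t)$ is the probability that a random map from $P$ to $[t]$ is strictly order-preserving. So this probability increases with $t$ for $t\geq9n$. The chromatic polynomial of a graph is the sum of the strict order polynomials of its acyclic orientations. In the range $t\geq9n$, Dong's inequality therefore holds for each orientation separately.

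\section{Marked posets}\label{s3}

\subsection{Definition}

\begin{defi}
An $r$-marked poset is a finite poset $G$ with two maps $\alpha,\beta:G\longrightarrow\{0,\ldots,r\}$ such that $\alpha(u)<\beta(v)$ whenever $u\leq v$. The pair $(\alpha(v),\beta(v))$ is the type of $v$.

For a weakly increasing sequence of integers $x=(x_0,\ldots,x_r)$, we denote by $N_G(x)$ the number of order-preserving maps $f:G\longrightarrow\Z$ such that
$$x_{\alpha(v)}\leq f(v)\leq x_{\beta(v)}\quad\text{for all }v\in G.$$
\end{defi}

This number is positive: one such map is $v\mapsto\max_{u\leq v}x_{\alpha(u)}$. It depends only on the gaps $\ell_k=x_k-x_{k-1}$, and we also write it $N_G(\ell)$, with $\ell\in\N^r$. We use the same convention for any function of $x$ which is invariant under adding $\one$. Subtracting $e_k$ from $\ell$ amounts to subtracting $\chi_k=\one_{\{k,\ldots,r\}}$ from $x$.

If $f$ and $g$ are counted by $N_G(x)$ and $N_G(y)$, then $f\wedge g$ and $f\vee g$ are counted by $N_G(x\wedge y)$ and $N_G(x\vee y)$. By theorem \ref{AD}, the function $F=N_G$ satisfies
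\begin{equation}\label{super}
F(x)F(y)\leq F(x\wedge y)F(x\vee y).
\end{equation}
Taking $r=1$, $x=(0,k+1)$ and $y=(1,k)$, we recover the known fact that the sequence $(\Omega_P(t))_{t\geq1}$ is log-concave \cite{Brenti,CPP}.

\begin{lemma}\label{local}
Let $F$ be a positive function on weakly increasing sequences of integers, invariant under adding $\one$ and satisfying (\ref{super}). Let $\ell\in\N^r$, with all $\ell_k\geq2$, be such that $F(\ell-e_k)$ does not depend on $k$. Then $F(\ell')\leq F(\ell-e_1)$ for all $\ell'\in\N^r$ such that $|\ell'|=|\ell|-1$.
\end{lemma}

\begin{proof}
Let $z$ be a sequence with gaps $\ell-e_1$. It is strictly increasing, so $\rho(S)=F(z+\one_S)$ is defined for all $S\subseteq\{0,\ldots,r\}$. We call $S$ admissible if it contains both of $0$ and $r$, or neither of them.\\

{\it First step.} We show that $\rho(S)\leq\rho(\emptyset)$ if $S$ is admissible. Put $S_j=[j]$ for $0\leq j<r$, and $S_r=\{0,\ldots,r\}$. For $j<r$, the gaps of $z+\one_{S_j}$ are $\ell-e_{j+1}$, so all the numbers $\rho(S_0),\ldots,\rho(S_r)$ are equal. For $j\geq1$, the set $S_j\setminus S_{j-1}$ is either disjoint from $S$ or contained in $S$. In the first case, $S\cap S_j=S\cap S_{j-1}$. In the second case, (\ref{super}) gives
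$$\rho(S\cap S_j)\,\rho(S_{j-1})\leq\rho(S\cap S_{j-1})\,\rho(S_j).$$
In both cases $\rho(S\cap S_j)\leq\rho(S\cap S_{j-1})$, and the claim follows.\\

{\it Second step.} Let $y\geq z$ be a sequence with gaps $\ell'$. We prove that $F(y)\leq F(z)$ by induction on $p=\max_i(y_i-z_i)$. If $p=0$, then $y=z$. Otherwise, let $S=\{i\mid y_i-z_i=p\}$, which is admissible, and let $z'=z+(p-1)\one$. Then $y\vee z'=z'+\one_S$ and $y\wedge z'=y-\one_S$. By (\ref{super}) and the first step, $F(y)\leq F(y-\one_S)$. The induction hypothesis applies to $y-\one_S$.
\end{proof}

\subsection{A criterion}

For $\ell\in\N^r$ with positive coordinates, we put
$$D_k(G,\ell)=\log\frac{N_G(\ell)}{N_G(\ell-e_k)},\qquad\varepsilon(G,\ell)=\sum_{k=1}^r\ell_kD_k(G,\ell)-|G|.$$

\begin{prop}\label{criterion}
Let $G$ be an $r$-marked poset and let $\ell\in\N^r$, with all $\ell_k\geq2$. We put $s=|\ell|$, $D_k=D_k(G,\ell)$ and $D=\max_kD_k$. Assume that
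$$\varepsilon(G,\ell)>\frac12\sum_{k=1}^r(D-D_k).$$
Then there is a poset $Q$ such that $\Omega_Q(s+1)>e^{|Q|/s}\,\Omega_Q(s)$.
\end{prop}

\begin{proof}
We put
$$w_k=\frac{D-D_k}{\log(1+1/\ell_k)}\geq0,\qquad F(\ell')=N_G(\ell')\prod_{k=1}^r(\ell'_k+1)^{w_k}.$$
The factor $\ell'_k+1$ is the counting function of a point of type $(k-1,k)$, so $F$ satisfies (\ref{super}). By the choice of $w_k$, we have $F(\ell-e_k)=e^{-D}F(\ell)$ for all $k$. By lemma \ref{local}, $F(\ell')\leq e^{-D}F(\ell)$ whenever $|\ell'|=s-1$. Moreover, as $\log(1+1/\ell_k)\geq1/(\ell_k+1/2)$,
$$\nu:=|G|+\sum_kw_k\leq sD-\varepsilon(G,\ell)+\frac12\sum_k(D-D_k)<sD.$$

Let $M\geq1$. We take $M$ disjoint copies of $G$, further $\lfloor Mw_k\rfloor$ isolated points of type $(k-1,k)$ for each $k$, and a chain $p_1<\cdots<p_{r-1}$. For each point $v$ outside this chain, we add the relations $p_{\alpha(v)}<v$ and $v<p_{\beta(v)}$, whenever the index belongs to $[r-1]$. Any path of relations from $p_i$ to $p_j$ has $i<j$, by the definition of a marked poset. So there is no cycle, and we obtain a poset $Q_M$ with at most $M\nu+r$ points.

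We sort the order-preserving maps $Q_M\longrightarrow\{0,\ldots,j\}$ by their values on the chain:
$$\Omega_{Q_M}(j+1)=\sum_{|\ell'|=j}N_G(\ell')^M\prod_k(\ell'_k+1)^{\lfloor Mw_k\rfloor}.$$
Hence
$$\Omega_{Q_M}(s+1)\geq(s+1)^{-r}F(\ell)^M,\qquad\Omega_{Q_M}(s)\leq s^re^{-MD}F(\ell)^M.$$
As $D>\nu/s$, the poset $Q_M$ has the required property if $M$ is large enough.
\end{proof}

\section{Marks and junctions}\label{s4}

\subsection{The marked poset $H$}

A \emph{unit} is the $3$-marked poset with $55$ points which is the disjoint union of:
\begin{itemize}
\item $10$ points of type $(0,1)$, one point of type $(1,2)$, and $10$ points of type $(2,3)$;
\item $17$ chains $u<v$, with $u$ of type $(0,2)$ and $v$ of type $(1,3)$.
\end{itemize}
From now on, $r=102$. We denote by $H$ the $r$-marked poset formed by $34$ disjoint units, whose types are shifted by $0,3,\ldots,99$. We put
$$\gamma=(2,1,2,\ 2,1,2,\ \ldots,\ 2,1,2)\in\N^r,\qquad\xi=\sum_{k=1}^r\gamma_k\chi_k,$$
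so that $\xi$ is the sequence with gaps $\gamma$ starting from $0$.

We shall need different bounds from below and from above. For $x',x''\in\Z^{r+1}$, let $h(x',x'')$ be the number of order-preserving maps $f:H\longrightarrow\Z$ such that $x'_{\alpha(v)}\leq f(v)\leq x''_{\beta(v)}$ for all $v$. In particular, $h(x,x)=N_H(x)$. If $x'$ and $x''$ are within $L/10$ of $L\xi$, then $h(x',x'')$ is a product of $34$ polynomials, one for each unit. The first of them is
\begin{multline}\label{hformula}
(x''_1-x'_0+1)^{10}\,(x''_2-x'_1+1)\,(x''_3-x'_2+1)^{10}\\
\times\left((x''_2-x'_0+1)(x''_3-x'_1+1)-\binom{x''_2-x'_1+1}{2}\right)^{17},
\end{multline}
and the others are its shifts. This product has degree $|H|$; we denote by $V(x',x'')$ its homogeneous part of degree $|H|$. For $1\leq i\leq r-1$ and $y$ close to $\xi$, we put
$$p_i^+(y)=\frac{\partial\log V}{\partial x''_i}(y,y),\qquad p_i^-(y)=-\frac{\partial\log V}{\partial x'_i}(y,y).$$
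These functions are homogeneous of degree $-1$.

\begin{lemma}\label{H}\begin{enumerate}
\item We have $p_i^+(\xi)=p_i^-(\xi)=\pi_i$, where $\pi_i=11$ if $3$ divides $i$, and $\pi_i=5$ otherwise. In particular, $\sum\pi_i=703$ and $\sum\pi_i^2=5693$.
\item When $L\to\infty$,
$$D_k(H,L\gamma)=\frac{11}{L}+O(L^{-2}),\qquad\varepsilon(H,L\gamma)=-\frac{351}{L}+O(L^{-2}).$$
\item For all $\ell\in\N^r$ such that $|\ell|\leq L|\gamma|$, we have $N_H(\ell)\leq(L+1)^{|H|}\,V(\xi,\xi)$.
\end{enumerate}\end{lemma}

\begin{proof}
1. In (\ref{hformula}), the leading form of the count for one chain is
$$(x''_2-x'_0)(x''_3-x'_1)-\tfrac12(x''_2-x'_1)^2.$$
At $x'=x''=(0,2,3,5)$, its value is $17/2$, and its derivatives in $x'_0,x'_1,x''_2,x''_3$ are $-3,-2,2,3$. So the $17$ chains contribute $6,4,4,6$ to $p_0^-,p_1^-,p_2^+,p_3^+$. Adding the isolated points, we find $p_1^+=5$, $p_1^-=1+4$, $p_2^+=1+4$ and $p_2^-=5$. At the two ends of a unit we find $5+6$. There are $68$ indices with $\pi_i=5$ and $33$ with $\pi_i=11$.\\

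2. For a unit with gaps $(a,b,c)$, the counting function is
$$(a+1)^{10}(b+1)(c+1)^{10}Z^{17},\qquad Z=(a+b+1)(b+c+1)-\tfrac12b(b+1).$$
At $(2L,L,2L)$, we have $Z=\frac{17}2L^2+\frac{11}2L+1$. Lowering $a$ or $c$ by one lowers $Z$ by $3L+1$, and lowering $b$ by one lowers it by $5L+1$. So $LD_k=5+6+O(1/L)$ for the outer gaps, and $LD_k=1+10+O(1/L)$ for the middle gap.

The quantity $\varepsilon$ is additive for disjoint unions. Up to $O(L^{-2})$, an isolated point in a gap of length $l$ contributes $l\log(1+1/l)-1=-1/(2l)$. So the $21$ isolated points of a unit contribute $-11/(2L)$. One chain contributes
\begin{align*}
&-4L\log\left(1-\frac{3L+1}Z\right)-L\log\left(1-\frac{5L+1}Z\right)-2\\
&\qquad=\frac{17L^2+5L}{Z}-2+\frac{61L^3}{2Z^2}+O(L^{-2})
=-\frac{12}{17L}+\frac{122}{289L}+O(L^{-2}),
\end{align*}
that is, $-82/(289L)$. Finally, $34\,(11/2+82/17)=351$.\\

3. Let $U(a,b,c)=ab+ac+bc+b^2/2$, and let $V_H(\ell)$ be the product over the units of $a^{10}bc^{10}U^{17}$. Then $V_H(\gamma)=V(\xi,\xi)$. Since
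$$Z=U(a,b,c)+a+\tfrac32b+c+1\leq U(a+1,b+1,c+1),$$
we have $N_H(\ell)\leq V_H(\ell+\one)$.

The form $2U=(a+b+c)^2-a^2-c^2$ has exactly one positive eigenvalue. So $\sqrt U$ is concave on the positive orthant, and so is $\log V_H$. All the partial derivatives of $\log V_H$ at $\gamma$ are equal to $11$. Hence $\gamma$ maximizes $V_H$ among the positive vectors with sum $|\gamma|$. We conclude by homogeneity, as $|\ell+\one|\leq(L+1)|\gamma|$.
\end{proof}

\subsection{The marked poset $G$}

The number $\varepsilon(H,L\gamma)$ is negative, so proposition \ref{criterion} does not apply to $H$. The following construction will increase it by about $\pi_i/(2L)$ for each copy of $H$ and each inner mark $i$. This is enough because $703/2>351$.

\begin{defi}
Let $m_1,m_2\geq1$. We take $m_1$ copies of $H$, called free, and $m_2$ copies of $H$, called anchored. We add the relation $u<v$ for all points $u,v$, in the same copy or in different ones, such that $\beta_H(u)=\alpha_H(v)$, and we take the transitive closure. The points of the anchored copies keep their types, and those of the free copies are given the type $(0,r)$. The result is denoted by $G(m_1,m_2)$.
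\end{defi}

The map $\alpha_H$ increases strictly along all the generating relations, so this is a poset. If $u\leq v$, then $\alpha_H(u)\leq\alpha_H(v)<\beta_H(v)$, so it is an $r$-marked poset.

\begin{lemma}\label{expansion}
Let $G=G(m_1,m_2)$ and let $x$ be weakly increasing. Then
$$K(x):=\frac{N_G(x)}{N_H(x)^{m_1+m_2}}=\sum_{\zeta,\sigma}(-1)^{|\sigma|}\,T_x(\zeta,\sigma).$$
The sum is over $\zeta\in\Z^{r+1}$ and $\sigma\in\{0,1\}^{r+1}$ with $\zeta_0=\zeta_r=\sigma_0=\sigma_r=0$, and
$$T_x(\zeta,\sigma)=\left(\frac{h(x+\zeta,\,x+\zeta-\sigma)}{h(x,x)}\right)^{m_1}
\left(\frac{h(x+\zeta^+,\,x-(\sigma-\zeta)^+)}{h(x,x)}\right)^{m_2}.$$
\end{lemma}

\begin{proof}
Let $f$ be a map which is order-preserving on each copy and satisfies the bounds given by the types of $G$. For $1\leq i\leq r-1$, let $a_i$ be the maximum of $f$ on $\beta_H^{-1}(i)$ and let $b_i$ be its minimum on $\alpha_H^{-1}(i)$, over all the copies. Then $f$ is order-preserving on $G$ if, and only if, $a_i\leq b_i$ for all $i$. We have
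$$1_{a_i\leq b_i}=\sum_{\eta_i\in\Z}\ \sum_{\sigma_i\in\{0,1\}}(-1)^{\sigma_i}\,1_{a_i\leq\eta_i-\sigma_i}\,1_{\eta_i\leq b_i}.$$
We multiply these identities, sum over $f$, and put $\eta_0=x_0$, $\eta_r=x_r$. For fixed $\eta$ and $\sigma$, the copies are counted independently. Since $H$ has a point of type $(k-1,k)$ for each $k$, only weakly increasing $\eta$ contribute, and the bounds $x_0\leq f(v)\leq x_r$ are then automatic. So a free copy gives $h(\eta,\eta-\sigma)$, and an anchored copy gives $h(\eta\vee x,(\eta-\sigma)\wedge x)$. It remains to put $\eta=x+\zeta$.
\end{proof}

\subsection{Asymptotics}

For $u,v>0$, we put
\begin{align*}
\kappa(u,v)&=\frac{1+e^{-v}-2e^{-u-v}}{1-e^{-v}}>0,\\
E(u,v)&=-\left(u\frac{\partial}{\partial u}+v\frac{\partial}{\partial v}\right)\log\kappa
=\frac{v}{e^v-1}-\frac{2(u+v)e^{-u-v}-ve^{-v}}{1+e^{-v}-2e^{-u-v}}.
\end{align*}

\begin{prop}\label{asymptotic}
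Let $\lambda,\mu$ be positive rational numbers. Let $L$ tend to infinity through the common multiples of their denominators, and let $G=G(\lambda L,\mu L)$. Then, for all $k$,
\begin{align*}
D_k(G,L\gamma)&\longrightarrow11(\lambda+\mu),\\
\varepsilon(G,L\gamma)&\longrightarrow-351(\lambda+\mu)+\sum_{i=1}^{r-1}E(\pi_i\lambda,\pi_i\mu).
\end{align*}
\end{prop}

\begin{proof}
We have to compare the values of $K$ at $L\xi$ and at the points $L\xi-\chi_k$. Let $x$ be one of these $r+1$ points. The implied constants below depend only on $\lambda$ and $\mu$.\\

{\it First step.} We bound the terms with large $\zeta$. We have $h(x,x)=L^{|H|}V(\xi,\xi)(1+O(1/L))$. If $T_x(\zeta,\sigma)\neq0$, then $x+\zeta$ is weakly increasing, and lemma \ref{H} gives
$$h(x+\zeta,x+\zeta-\sigma)\leq N_H(x+\zeta)\leq(1+O(1/L))\,h(x,x).$$
As $m_1=\lambda L$, the first factor of $T_x(\zeta,\sigma)$ is bounded.

In the second factor, the numerator and the denominator are products over the connected components of $H$, and each component has tighter bounds in the numerator. Choose $i$ such that $|\zeta_i|=\|\zeta\|$. An isolated point of type $(i,i+1)$ if $\zeta_i>0$, or of type $(i-1,i)$ if $\zeta_i<0$, has at most $2L+1$ values in the denominator. In the numerator it loses at least $\|\zeta\|$ of them, or all of them. So the quotient is at most $e^{-\|\zeta\|/(3L)}$, and
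$$T_x(\zeta,\sigma)=O\bigl(e^{-\mu\|\zeta\|/3}\bigr).$$
Hence the terms with $\|\zeta\|>\log^2L$ contribute $O(L^{-2})$ to $K(x)$.\\

{\it Second step.} Let $\|\zeta\|\leq\log^2L$, so that (\ref{hformula}) applies. The function
$$g(y',y'',\epsilon)=\log\bigl(\epsilon^{|H|}h(y'/\epsilon,y''/\epsilon)\bigr)$$
is the logarithm of a polynomial in $(y',y'',\epsilon)$. It is smooth near $(\xi,\xi,0)$, and equal to $\log V$ at $\epsilon=0$. With $\epsilon=1/L$ and $y=x/L$,
\begin{align*}
\log T_x(\zeta,\sigma)&=\lambda L\bigl(g(y+\epsilon\zeta,\,y+\epsilon(\zeta-\sigma),\,\epsilon)-g(y,y,\epsilon)\bigr)\\
&\quad+\mu L\bigl(g(y+\epsilon\zeta^+,\,y-\epsilon(\sigma-\zeta)^+,\,\epsilon)-g(y,y,\epsilon)\bigr).
\end{align*}
The right side is defined for all real $y$ near $\xi$. By Taylor's formula, it is $\Theta(y)+R(y)$, where
$$\Theta(y)=\sum_{i=1}^{r-1}\Bigl(\lambda\bigl(p_i^+(y)(\zeta_i-\sigma_i)-p_i^-(y)\zeta_i\bigr)-\mu\bigl(p_i^-(y)\zeta_i^++p_i^+(y)(\sigma_i-\zeta_i)^+\bigr)\Bigr),$$
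and where $R$ and its first derivatives in $y$ are $O(\log^4L/L)$. The function $\Theta$ and its derivatives are $O(\log^2L)$. By lemma \ref{H}, its value at $\xi$ is
$$\theta=\theta(\zeta,\sigma)=-\sum_{i=1}^{r-1}\pi_i\Bigl(\lambda\sigma_i+\mu\bigl(\zeta_i^++(\sigma_i-\zeta_i)^+\bigr)\Bigr).$$
Let $\theta_k$ be the derivative of $\Theta$ at $\xi$ in the direction $\chi_k$. We obtain
\begin{align*}
T_{L\xi}(\zeta,\sigma)&=e^{\theta}\bigl(1+O(\log^4L/L)\bigr),\\
T_{L\xi}(\zeta,\sigma)-T_{L\xi-\chi_k}(\zeta,\sigma)&=e^{\theta}\bigl(\theta_k/L+O(\log^6L/L^2)\bigr).
\end{align*}
As $\Theta$ is homogeneous of degree $-1$ and $\sum\gamma_k\chi_k=\xi$, Euler's identity gives $\sum_k\gamma_k\theta_k=-\theta$.\\

{\it Third step.} We have $\theta\leq-5\mu\|\zeta\|$ and $\theta_k=O(1+\|\zeta\|)$, so we can sum these estimates over $\zeta$ and $\sigma$. We put $K_\infty=\sum(-1)^{|\sigma|}e^\theta$. This sum factors over $i$, and
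$$\sum_{j\in\Z}e^{-v|j|}-e^{-u}\sum_{j\in\Z}e^{-v(j^++(1-j)^+)}=\frac{1+e^{-v}}{1-e^{-v}}-\frac{2e^{-u-v}}{1-e^{-v}}=\kappa(u,v).$$
So $K_\infty=\prod_i\kappa(\pi_i\lambda,\pi_i\mu)>0$. By the first two steps, $K(L\xi)$ tends to $K_\infty$, and $K(L\xi)-K(L\xi-\chi_k)=O(1/L)$. Moreover, as $\theta$ is linear in $(\lambda,\mu)$,
$$\sum_kL\gamma_k\bigl(K(L\xi)-K(L\xi-\chi_k)\bigr)\longrightarrow-\sum_{\zeta,\sigma}(-1)^{|\sigma|}\theta e^\theta
=-\left(\lambda\frac{\partial}{\partial\lambda}+\mu\frac{\partial}{\partial\mu}\right)K_\infty.$$
Consequently, the numbers $\delta_k=\log\bigl(K(L\xi)/K(L\xi-\chi_k)\bigr)$ are $O(1/L)$, and $\sum_kL\gamma_k\delta_k$ tends to $\sum_iE(\pi_i\lambda,\pi_i\mu)$. Finally, by the definition of $K$,
\begin{align*}
D_k(G,L\gamma)&=(\lambda+\mu)L\,D_k(H,L\gamma)+\delta_k,\\
\varepsilon(G,L\gamma)&=(\lambda+\mu)L\,\varepsilon(H,L\gamma)+\sum_kL\gamma_k\delta_k.
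\end{align*}
We conclude with the second point of lemma \ref{H}.
\end{proof}

\begin{cor}\label{seed}
There are a poset $Q_0$ and an integer $s\geq1$ such that
$$\Omega_{Q_0}(s+1)>e^{|Q_0|/s}\,\Omega_{Q_0}(s).$$
\end{cor}

\begin{proof}
For $u>0$, we have
$$\lim_{v\to0}E(u,v)=1-\frac{u}{e^u-1}\geq\frac u2-\frac{u^2}{12},$$
because $y\coth y\leq1+y^2/3$. So, when $\mu\to0$, the limit of $\varepsilon(G,L\gamma)$ in proposition \ref{asymptotic} tends to a number which is at least
$$-351\lambda+\frac{703}2\lambda-\frac{5693}{12}\lambda^2=\frac\lambda2-\frac{5693}{12}\lambda^2.$$
This is positive for $\lambda=1/1000$. We fix this $\lambda$ and a small enough rational $\mu>0$. When $L\to\infty$, $\varepsilon(G,L\gamma)$ has a positive limit, and all the $D_k(G,L\gamma)$ have the same limit. So proposition \ref{criterion} applies for large $L$.
\end{proof}

\section{The threshold is linear}\label{s5}

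\begin{theo}\label{lower}
There are a poset $Q$ and constants $\delta>0$, $0<a<b$ and $0<a'<b'$ with the following properties.
\begin{enumerate}
\item Let $P=A_m\downarrow\bullet\downarrow Q$ and $n=|P|$. If $m$ is large enough, then $\omega_P(t+1)>\omega_P(t)$ for all integers $t\in[an,bn]$.
\item Let $P$ be the ordinal sum of $R\geq1$ copies of $Q\downarrow\bullet$, and let $n=|P|$. Then $\omega_P(t+1)\geq e^{\delta n/t}\,\omega_P(t)$ for all integers $t\in[a'n,b'n]$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $Q_0$ and $s$ be given by corollary \ref{seed}. We put $n_0=|Q_0|$ and $D=\log(\Omega_{Q_0}(s+1)/\Omega_{Q_0}(s))$, so that $sD>n_0$. We choose $0<\delta<1/2$ such that
$$(1-2\delta)^2sD>(1+\delta)n_0.$$
We then choose an integer $M$ large enough for the three inequalities
$$\delta Mn_0\geq1,\qquad e^{\delta MD/2}\geq1+\frac1\delta,\qquad MD-\frac{\log4}\delta\geq\frac{(1+\delta)(Mn_0+1)}{(1-2\delta)s}.$$
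Let $Q$ be the disjoint union of $M$ copies of $Q_0$, and let $c_k=\Omega_Q(k+1)$ for $k\geq0$. This sequence is log-concave, and $c_s/c_{s-1}=e^{MD}$. Hence
\begin{equation}\label{ck}
\frac{c_k}{c_{k-1}}\geq e^{MD}\quad(1\leq k\leq s),\qquad c_k\leq c_s\,e^{MD(k-s)}\quad(k\geq0).
\end{equation}

1. We sort the order-preserving maps $P\longrightarrow[t]$ by the value $t-k$ of the point $\bullet$:
$$\omega_P(t)=t^{-(Mn_0+1)}\sum_{k=0}^{t-1}w_k,\qquad w_k=\left(1-\frac kt\right)^mc_k.$$
Let $\overline k$ be the mean of $k$ for the weights $w_k$. For $0\leq k<t$, the inequality $\log y\geq1-1/y$ gives
$$\log\frac{1-k/(t+1)}{1-k/t}\geq\frac{k}{t(t+1-k)}\geq\frac k{t^2}.$$
We drop the term $k=t$ from $\omega_P(t+1)$ and apply Jensen's inequality:
\begin{equation}\label{jensen}
\log\frac{\omega_P(t+1)}{\omega_P(t)}\geq\frac1t\left(\frac{m\overline k}t-Mn_0-1\right).
\end{equation}

Assume that $m$ is large and that $(1-2\delta)MD\leq m/t\leq(1-\delta)MD$. For $1\leq k\leq s$, (\ref{ck}) gives
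$$\frac{w_k}{w_{k-1}}\geq\exp\left(MD-\frac m{t-s}\right)\geq e^{\delta MD/2}\geq1+\frac1\delta.$$
So $w_0+\cdots+w_{s-1}\leq\delta w_s$, and $\overline k\geq(1-\delta)s$. Therefore
$$\frac{m\overline k}t\geq(1-2\delta)(1-\delta)MsD>(1+\delta)Mn_0\geq Mn_0+1,$$
and the right side of (\ref{jensen}) is positive. As $n-m$ is constant, we can take any $a<b$ strictly between $1/((1-\delta)MD)$ and $1/((1-2\delta)MD)$.\\

2. Here $n=R(Mn_0+1)$. Sorting the maps by their values on the $R$ points $\bullet$,
$$\Omega_P(t)=\sum_{k_1+\cdots+k_R\leq t-1}c_{k_1}\cdots c_{k_R}.$$
In particular, $\Omega_P(Rs+1)\geq c_s^R$. Let $(1-2\delta)Rs\leq t\leq(1-\delta)Rs$, and put $j=Rs+1-t\geq\delta Rs$. The sum has $\binom{t-1+R}{R}\leq4^{Rs}$ terms. By (\ref{ck}), each of them is at most $c_s^Re^{-MDj}$. As $\Omega_P$ is log-concave,
$$\log\frac{\Omega_P(t+1)}{\Omega_P(t)}\geq\frac1j\log\frac{\Omega_P(Rs+1)}{\Omega_P(t)}\geq MD-\frac{\log4}\delta\geq(1+\delta)\frac nt.$$
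Since $n\log(1+1/t)\leq n/t$, the result follows, with $a'=(1-2\delta)s/(Mn_0+1)$ and $b'=(1-\delta)s/(Mn_0+1)$.
\end{proof}

\begin{cor}\label{main}
We have $\tau(n)\leq4n$ for all $n\geq1$. There is a constant $c>0$ such that $\tau(n)\geq cn$ for all large enough $n$.
\end{cor}

\begin{proof}
The upper bound follows from theorem \ref{upper} and (\ref{quotient}), since $\omega=1$ for an antichain. The first family of theorem \ref{lower} contains a poset of each large cardinality, so $\tau(n)\geq bn$ for large $n$.
\end{proof}

{\bf Remarks.} \begin{enumerate}
\item The first family of theorem \ref{lower} has bounded height, and the second one has bounded width. So a bound on one of these parameters does not in general make the threshold sublinear. In the second family, multiplying the inequalities over $t\in[a'n,b'n]$ shows that $\omega_P$ increases by a factor exponential in $n$.
\item Counting the pairs formed by an order-preserving map $f:P\longrightarrow[t+1]$ and a value which $f$ omits, we see that $f$ takes on average $(t+1)(1-\Omega_P(t)/\Omega_P(t+1))$ distinct values. So (\ref{KS}) says that imposing the relations of $P$ does not increase the mean number of values of a random map to $[t+1]$. This is always true for $t\geq4n$, and it can fail when $t$ is a smaller multiple of $n$.
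\item We do not know whether $\tau(n)/n$ has a limit, or whether $\tau(n)\leq n$.
\end{enumerate}

\end{document}
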